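\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\rad}{rad}
\newcommand{\md}{\text{-}\mathrm{mod}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{\bf Exact Borel subalgebras and one-point extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
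\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Bautista, P\'erez and Salmer\'on
that a finite-dimensional algebra with a strict homological system is Morita
equivalent to one with a regular homological exact Borel subalgebra. The
quasi-hereditary case is due to Koenig, K\"ulshammer and Ovsienko. We build
the subalgebra one vertex at a time, together with its action on a projective
generator. The proof uses no $A_\infty$-structures and no bocses, and it
works over any field.
\end{abstract}

\section{Introduction}

Throughout, $k$ is an arbitrary field. All algebras, modules and bimodules
are finite-dimensional over $k$, with central action of $k$. Modules are left
modules unless we say otherwise, and $\Lambda\md$ is the category of modules
over an algebra $\Lambda$. In a preordered set $(\cP,\leq)$, we write $i<j$
when $i\leq j$ and $j\not\leq i$. This relation is transitive and irreflexive.

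We begin with the terminology of \cite{MSX} and \cite{BPS}\S1.

\begin{definition}\label{D: system}
A \emph{homological system} $\cH=(\cP,\leq,\{\Delta_i\}_{i\in\cP})$ for an
algebra $\Lambda$ is a family of pairwise non-isomorphic indecomposable
$\Lambda$-modules, indexed by a non-empty finite preordered set, such that
\begin{enumerate}
\item $\Hom_\Lambda(\Delta_i,\Delta_j)=0$, unless $i\leq j$;
\item $\Ext^1_\Lambda(\Delta_i,\Delta_j)=0$, unless $i<j$.
\end{enumerate}
The modules having a finite filtration with factors among the $\Delta_i$ form
the class $\cF(\Delta)$. The system is \emph{admissible} if
$\Lambda\in\cF(\Delta)$ and $\Lambda$ has exactly $|\cP|$ indecomposable
projective modules, up to isomorphism. It is \emph{strict} if it is admissible
and, for every $m\geq1$, we have $\Ext^m_\Lambda(\Delta_i,\Delta_j)=0$ unless
$i<j$.
\end{definition}

\begin{notation}\label{N: elementary}
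An algebra $B$ is \emph{elementary with vertex set $\cP$} if it is given with
orthogonal idempotents $\{e_i\}_{i\in\cP}$, non-zero and with sum $1$, such
that $B=(\bigoplus_{i}ke_i)\oplus\rad B$. For $i\in\cP$, we have the exact
sequence
$$\epsilon_i:\quad 0\lra R_i\lra Be_i\lra S_i\lra 0,
\qquad\text{where } R_i=(\rad B)e_i,$$
and the $S_i$ represent the simple $B$-modules. The quiver of $B$ has
$\dim_k\Ext^1_B(S_i,S_j)$ arrows from $i$ to $j$. Since $B$ is an admissible
quotient of the path algebra of this quiver, $S_j$ can be a composition factor
of $R_i$ only if there is a non-trivial path from $i$ to $j$. We call $B$
\emph{directed} if its quiver has no oriented cycle; it is then
quasi-hereditary with simple standard modules.
\end{notation}

\begin{notation}\label{N: induced maps}
An exact functor $T:B\md\lra\Lambda\md$ induces maps
$$T^m_{M,N}:\Ext^m_B(M,N)\lra\Ext^m_\Lambda(TM,TN),\qquad
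\zeta\longmapsto T\zeta.$$
They preserve Yoneda products, so they commute with connecting morphisms. We
use the same symbol for an extension and for its class.
\end{notation}

\begin{definition}\label{D: Borel}
Let $(\cP,\leq,\{\Delta'_i\}_{i\in\cP})$ be a strict homological system for an
algebra $\Gamma$, let $B$ be a subalgebra, and put $I=\Gamma\otimes_B-$. As in
\cite{BPS}(1.14), see also \cite{BKK}, we call $B$ an \emph{exact Borel
subalgebra} if
\begin{enumerate}
\item $B$ is elementary with vertex set $\cP$, and directed;
\item $\Gamma$ is projective as a right $B$-module;
\item $IS_i\cong\Delta'_i$, for every $i\in\cP$.
\end{enumerate}
It is \emph{homological} if, for all $B$-modules $M$ and $N$, the map
$I^m_{M,N}$ is surjective for $m=1$ and bijective for $m\geq2$. It is
\emph{regular} if $I^m_{S_i,S_j}$ is bijective for all $m\geq1$ and
$i,j\in\cP$.
\end{definition}

Exact Borel subalgebras were introduced by S. Koenig in \cite{Ko}. Over an
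algebraically closed field, their existence up to Morita equivalence was proved
for quasi-hereditary algebras by Koenig, J. K\"ulshammer and S. Ovsienko in
\cite{KKO}. R. Bautista, E. P\'erez and L. Salmer\'on extended this in
\cite{BPS}(12.9): an algebra with a strict homological system is Morita
equivalent, compatibly with the system, to an algebra with a regular
homological exact Borel subalgebra. See also Y. Goto \cite{G} for standardly
stratified algebras. The existence proofs known to us all follow the plan of
\cite{KKO}. One puts an $A_\infty$-structure on the Yoneda algebra of
$\bigoplus_i\Delta_i$, describes $\cF(\Delta)$ by twisted complexes, converts
these into modules over a bocs, and applies the theory of W.L. Burt and M.C.R.
Butler \cite{BB}.

Here we prove the theorem of \cite{BPS} directly, see (\ref{T: main}). The
proof uses only textbook facts, chiefly long exact sequences and the theorems
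of Krull--Schmidt and Morita. Its object is a $\Lambda$-$B$-bimodule $U$,
projective over $B$, such that $U\otimes_BS_i\cong\Delta_i$.

In section 2, we show that a module has a minimal versal extension with
respect to any such bimodule. In section 3, we use this extension to add one
vertex to $B$ and to $U$, which gives the whole construction by induction. In
section 4, we compare $\Ext^1$ and $\Ext^2$ over $B$ and over $\Lambda$, and
deduce that $U$ is a projective generator of $\Lambda\md$. In the last
section, we show that $B$ is the required subalgebra of
$\Gamma=\End_\Lambda(U)^{op}$. Only admissibility of the system is used, and
strictness comes out as a consequence.

Several ingredients have antecedents. Building relative projective modules by
successive universal extensions is the standardization method of V. Dlab and
C.M. Ringel \cite{DR}, extended to preordered sets in \cite{MSX}. The bimodule
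$U$ is a noncommutative deformation of the family $\{\Delta_i\}$ in the sense
of O.A. Laudal \cite{L}, and the word ``versal'' and the roles of $\Ext^1$ and
$\Ext^2$ come from deformation theory; for the link with iterated extensions,
see \cite{E} and \cite{Ka}. One-point extensions and the kind of minimality
argument used in (\ref{L: retraction}) are classical, see \cite{ARS}. The
passage from an injective cokernel to higher extension groups in
(\ref{L: higher Ext}) is the one in \cite{BB} and \cite{BPS}\S11, where the
injectivity is obtained from the bocs. Finally, T. Conde \cite{C} and Conde
and K\"ulshammer \cite{CK} found recursive properties of regular exact Borel
subalgebras along the order, taking their existence as known.

\section{Minimal versal extensions}

In this section, $\Lambda$ and $B$ are any algebras, $U$ is a
$\Lambda$-$B$-bimodule which is projective as a right $B$-module, and $X$ is a
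$\Lambda$-module. The functor $T=U\otimes_B-$ is exact. A morphism
$f:M\lra N$ of $B$-modules gives the map
$$f_*=\Ext^1_\Lambda(X,Tf):\Ext^1_\Lambda(X,TM)\lra\Ext^1_\Lambda(X,TN).$$

\begin{definition}\label{D: versal}
Let $R$ be a $B$-module and $\xi\in\Ext^1_\Lambda(X,TR)$.
\begin{enumerate}
\item The extension $\xi$ is \emph{versal} (for $U$) if, for every $B$-module
$N$, each element of $\Ext^1_\Lambda(X,TN)$ has the form $f_*\xi$, with
$f\in\Hom_B(R,N)$.
\item It \emph{comes from} a submodule $R'$ of $R$ if $\xi\in\Ima\iota_*$,
where $\iota:R'\lra R$ is the inclusion. It is \emph{minimal} if it comes from
no proper submodule.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L: existence}
There are a $B$-module $R$ and a minimal versal extension
$\xi\in\Ext^1_\Lambda(X,TR)$.
\end{lemma}

\begin{proof}
Choose an exact sequence $0\lra K\lra P\lra X\lra0$ with $P$ projective.
Consider the $B$-$\Lambda$-bimodule $U^*=\Hom_B(U_B,B_B)$ and the $B$-module
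$L=U^*\otimes_\Lambda K$. Since $U_B$ is finitely generated projective, we have
$T\cong\Hom_B(U^*,-)$. So we have a surjection
$$\Hom_B(L,N)\cong\Hom_\Lambda(K,TN)\lra\Ext^1_\Lambda(X,TN),$$
natural in $N$. If $\eta$ is the image of the identity of $L$, this surjection
is $f\mapsto f_*\eta$. Thus $\eta$ is versal.

Among the submodules of $L$ from which $\eta$ comes, take one $R$ of least
dimension, and write $\eta=\iota_*\xi$. Then $\xi$ is minimal by the choice of
$R$, and it is versal because $f_*\eta=(f\iota)_*\xi$.
\end{proof}

\begin{lemma}\label{L: retraction}
Let $\xi\in\Ext^1_\Lambda(X,TR)$ be minimal versal. Then every morphism of
$B$-modules $p:Y\lra R$ with $\xi\in\Ima p_*$ is a split epimorphism.
\end{lemma}

\begin{proof}
Write $\xi=p_*\eta$. By versality, $\eta=g_*\xi$ for some $g:R\lra Y$. Then
$\xi=(pg)_*\xi$, so $\xi$ comes from $\Ima(pg)$. By minimality, the
endomorphism $pg$ of $R$ is surjective, hence invertible.
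\end{proof}

\section{The algebra $B$ and the bimodule $U$}

\begin{proposition}\label{P: construction}
Let $(\cP,\leq,\{\Delta_i\}_{i\in\cP})$ be a homological system for $\Lambda$.
There are an elementary algebra $B$ with vertex set $\cP$ and a
$\Lambda$-$B$-bimodule $U$, projective as a right $B$-module, such that
$T=U\otimes_B-$ satisfies the following, for every $i\in\cP$.
\begin{enumerate}
\item $TS_i\cong\Delta_i$.
\item The extension $T\epsilon_i\in\Ext^1_\Lambda(TS_i,TR_i)$ is minimal
versal for $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $|\cP|$. Choose $o\in\cP$ minimal for the relation $<$. By
(\ref{D: system})(2), we have
\begin{equation}\label{E: source}
\Ext^1_\Lambda(\Delta_i,\Delta_o)=0,\quad\text{for all } i\in\cP.
\tag{$*$}
\end{equation}
If $\cP=\{o\}$, take $B=k$ and $U=\Delta_o$. Here $R_o=0$, and (2) holds by
\eqref{E: source}.

Otherwise, let $A$ and $V$ be an algebra and a $\Lambda$-$A$-bimodule as in
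the statement for the system indexed by $\cP\setminus\{o\}$. By
(\ref{L: existence}), there are an $A$-module $R$ and an exact sequence of
$\Lambda$-modules
$$\xi:\quad 0\lra V\otimes_AR\xrightarrow{\ u\ }E\lra\Delta_o\lra0$$
which is minimal versal for $V$. We define
$$B=\begin{pmatrix}k&0\\R&A\end{pmatrix},\qquad U=E\oplus V,\qquad
(x,v)\begin{pmatrix}c&0\\r&a\end{pmatrix}=(xc+u(v\otimes r),\,va).$$
The last formula is a right action of $B$ on $U$ because
$va\otimes r=v\otimes ar$, and it commutes with the action of $\Lambda$ because
$u$ is $\Lambda$-linear.

Put $e_o=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and
$e'=1-e_o$. We have $\rad B=R\oplus\rad A$, so $B$ is elementary with vertex
set $\cP$. We regard $A$-modules as the $B$-modules annihilated by $e_o$. Then
$R_o=R$ and, for $i\neq o$, the sequence $\epsilon_i$ is the same over $B$ as
over $A$.

\medskip
\noindent\emph{Step 1: The right $B$-module $U$ is projective and (1) holds.}
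\medskip

The subbimodule $\Ima(u)\oplus V$ of $U$ is isomorphic to
$V\otimes_A(R\oplus A)=V\otimes_Ae'B$. Since $e_oB=ke_o$, we obtain an exact
sequence of $\Lambda$-$B$-bimodules
$$0\lra V\otimes_Ae'B\lra U\lra\Delta_o\otimes_ke_oB\lra0.$$
As $V_A$ is projective, both end terms are projective right $B$-modules. Hence
the sequence splits over $B$, and $U_B$ is projective. Tensoring with a
$B$-module $N$ gives a natural exact sequence of $\Lambda$-modules
$$0\lra V\otimes_Ae'N\lra TN\lra\Delta_o\otimes_ke_oN\lra0.$$
So $TS_o\cong\Delta_o$, and $T$ restricts to $V\otimes_A-$ on $A\md$. This
gives (1).

\medskip
\noindent\emph{Step 2: Item (2) holds.}
\medskip

We have $T(Be_o)=Ue_o=E$, and the definition of the action shows that $T$
takes the inclusion $R\lra Be_o$ to $u$. So $T\epsilon_o$ is identified with
$\xi$. Together with the induction hypothesis, this shows that, for every
$i\in\cP$, the module $R_i$ is an $A$-module and $T\epsilon_i$ is minimal
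versal for $V$. It is then minimal for $U$, since $R_i$ has the same submodules
over $A$ and over $B$.

Let $N$ be any $B$-module. Since $e_oBe'=0$, the $A$-module $e'N$ is a
$B$-submodule of $N$, and $N/e'N$ is a direct sum of copies of $S_o$. By
\eqref{E: source}, the map
$$\Ext^1_\Lambda(TS_i,T(e'N))\lra\Ext^1_\Lambda(TS_i,TN)$$
is surjective. Each element on the left has the form $f_*(T\epsilon_i)$, with
$f:R_i\lra e'N$. Composing $f$ with the inclusion of $e'N$ in $N$, we see that
$T\epsilon_i$ is versal for $U$.
\end{proof}

\section{The functor $T$ and $\cF(\Delta)$}

We fix a homological system $\cH=(\cP,\leq,\{\Delta_i\}_{i\in\cP})$ for
$\Lambda$, and $B$, $U$ and $T$ as in (\ref{P: construction}). We write
$\xi_i=T\epsilon_i$.

\begin{lemma}\label{L: low Ext}
For $i,j\in\cP$ and $M,N\in B\md$, the following holds.
\begin{enumerate}
\item The map $T^2_{S_i,N}$ is injective.
\item The map $T^1_{M,N}$ is surjective. In particular,
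$\Ext^1_\Lambda(U,TN)=0$.
\item The map $T^1_{S_i,S_j}$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Be_i$ is projective, the Yoneda product with $\epsilon_i$ is a
surjection $\Ext^{m-1}_B(R_i,N)\lra\Ext^m_B(S_i,N)$, for every $m\geq1$.

\medskip
\noindent(1): Write an element of the kernel as $\zeta\cdot\epsilon_i$, for an
extension $\zeta:0\lra N\lra Y\xrightarrow{\ p\ }R_i\lra0$. Then
$T\zeta\cdot\xi_i=0$. The exact sequence
$$\Ext^1_\Lambda(TS_i,TY)\xrightarrow{\ p_*\ }\Ext^1_\Lambda(TS_i,TR_i)
\xrightarrow{\ T\zeta\cdot-\ }\Ext^2_\Lambda(TS_i,TN)$$
shows that $\xi_i\in\Ima p_*$. By (\ref{L: retraction}), the extension $\zeta$
splits, so $\zeta\cdot\epsilon_i=0$.

\medskip
\noindent(2): For $f:R_i\lra N$, we have $T(f\cdot\epsilon_i)=f_*\xi_i$. So the
case $M=S_i$ is the versality of $\xi_i$. For any other non-zero $M$, choose an
exact sequence $0\lra M'\lra M\lra S_i\lra0$. The functor $T$ maps the exact
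sequence
$$\Ext^1_B(S_i,N)\lra\Ext^1_B(M,N)\lra\Ext^1_B(M',N)\lra\Ext^2_B(S_i,N)$$
to the corresponding exact sequence over $\Lambda$. The comparison map is
surjective at the first term, surjective at the third by induction on length,
and injective at the fourth by (1). By the four lemma, it is surjective at the
second. Taking $M=B$, we obtain $\Ext^1_\Lambda(U,TN)=0$.

\medskip
\noindent(3): Write an element of the kernel as $f\cdot\epsilon_i$, with
$f:R_i\lra S_j$, so $f_*\xi_i=0$. If $f\neq0$, then
$0\lra T(\Ker f)\lra TR_i\lra TS_j\lra0$ is exact. Hence $\xi_i$ comes from the
proper submodule $\Ker f$, contrary to minimality. So the map is injective, and
it is surjective by (2).
\end{proof}

\begin{corollary}\label{C: directed}
The algebra $B$ is directed, and each composition factor $S_j$ of $R_i$
satisfies $i<j$. For $m\geq1$, we have $\Ext^m_B(S_i,S_j)=0$ unless $i<j$.
\end{corollary}

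\begin{proof}
For $m=1$, the last assertion follows from (\ref{L: low Ext})(3) and
(\ref{D: system})(2). It gives the first two, by (\ref{N: elementary}). If
$m\geq2$ and $\Ext^m_B(S_i,S_j)\cong\Ext^{m-1}_B(R_i,S_j)$ is not zero, then
$\Ext^{m-1}_B(S_l,S_j)\neq0$ for some composition factor $S_l$ of $R_i$. By
induction on $m$, we get $i<l<j$.
\end{proof}

\begin{proposition}\label{P: generator}
The modules in $\cF(\Delta)$ are, up to isomorphism, the modules $TM$ with
$M\in B\md$. If $\cH$ is admissible, then $U$ is a projective generator of
$\Lambda\md$.
\end{proposition}

\begin{proof}
The functor $T$ takes a composition series of $M$ to a filtration of $TM$ with
factors among the $\Delta_i$. Conversely, the modules isomorphic to some $TM$
include the $\Delta_i$ and are closed under extensions, by
(\ref{L: low Ext})(2). This proves the first assertion.

Assume that $\cH$ is admissible. Then $\Lambda\cong TM$ for some $M$, and an
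epimorphism $B^t\lra M$ gives an epimorphism $U^t\lra\Lambda$, which splits.
So each of the $|\cP|$ indecomposable projective $\Lambda$-modules is a direct
summand of $U$. It remains to show that $U$ has at most $|\cP|$ indecomposable
direct summands, up to isomorphism.

Put $U_i=T(Be_i)$ and $K_i=TR_i\subseteq U_i$. Then $U\cong\bigoplus_iU_i$ and
$U_i/K_i\cong\Delta_i$.

\medskip
\noindent\emph{Step 1: We have $U_i=X_i\oplus Y_i$, with $X_i$ indecomposable
and $Y_i\subseteq K_i$.}
\medskip

By (\ref{C: directed}), the module $K_i$ is filtered by modules $\Delta_j$ with
$i<j$. So $\Hom_\Lambda(K_i,\Delta_i)=0$, by (\ref{D: system})(1), and every
endomorphism of $U_i$ maps $K_i$ into itself. Therefore a decomposition
$U_i=\bigoplus_sZ_s$ into indecomposables induces a decomposition
$\Delta_i\cong\bigoplus_sZ_s/(Z_s\cap K_i)$. As $\Delta_i$ is indecomposable,
all the $Z_s$ but one lie in $K_i$.

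\medskip
\noindent\emph{Step 2: The module $Y_i$ is a direct summand of a direct sum of
modules $U_j$ with $i<j$.}
\medskip

By (\ref{C: directed}), a projective cover of $R_i$ gives an exact sequence
$0\lra N\lra Q\lra R_i\lra0$, where $Q$ is a direct sum of modules $Be_j$ with
$i<j$. Since $Y_i$ is a direct summand of $U$, we have
$\Ext^1_\Lambda(Y_i,TN)=0$, by (\ref{L: low Ext})(2). So the inclusion
$Y_i\lra K_i$ lifts to a morphism $h:Y_i\lra TQ$. The composition
$$Y_i\xrightarrow{\ h\ }TQ\lra K_i\subseteq U_i\lra Y_i,$$
where the last map is the projection, is the identity. Thus $Y_i$ is a direct
summand of $TQ$.

\medskip
By descending induction along $<$ and the Krull--Schmidt theorem, every
indecomposable direct summand of $U$ is isomorphic to one of the $|\cP|$
modules $X_i$.
\end{proof}

\section{The algebra $\Gamma$ and its subalgebra $B$}

For an induction functor, the information in degrees $1$ and $2$ controls all
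higher degrees.

\begin{lemma}\label{L: higher Ext}
Let $\rho:B\lra\Gamma$ be a morphism of algebras such that
$I=\Gamma\otimes_B-$ is exact and annihilates no non-zero module. Suppose that
$I^1_{S,N}$ is surjective and $I^2_{S,N}$ is injective, for every simple
$B$-module $S$ and every $B$-module $N$. Then $\rho$ is injective and, for all
$B$-modules $M$ and $N$, the map $I^m_{M,N}$ is surjective for $m=1$ and
bijective for $m\geq2$.
\end{lemma}

\begin{proof}
Let $K$ be the kernel of the morphism of $B$-modules $\alpha:N\lra IN$ given by
$\alpha(x)=1\otimes x$. The map $IK\lra IN$ is zero by the definition of $K$,
and injective by exactness. Hence $IK=0$, and $K=0$. The case $N=B$ shows that
$\rho$ is injective. In general, we have an exact sequence of $B$-modules
$$0\lra N\xrightarrow{\ \alpha\ }IN\lra C\lra0.$$

If $P_\bullet$ is a projective resolution of $M$, then $IP_\bullet$ is a
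projective resolution of $IM$, and the composition
$$\Hom_B(P_\bullet,N)\xrightarrow{\ I\ }\Hom_\Gamma(IP_\bullet,IN)
\cong\Hom_B(P_\bullet,IN)$$
is $\Hom_B(P_\bullet,\alpha)$. So $I^m_{M,N}$ is identified with
$\Ext^m_B(M,\alpha)$. For simple $S$, consider the exact sequence
\begin{multline*}
\Ext^1_B(S,N)\lra\Ext^1_B(S,IN)\lra\Ext^1_B(S,C)\\
\lra\Ext^2_B(S,N)\lra\Ext^2_B(S,IN).
\end{multline*}
Its first map is surjective and its last map is injective, so
$\Ext^1_B(S,C)=0$. As this holds for every simple $S$, the $B$-module $C$ is
injective. Thus $\Ext^m_B(M,C)=0$ for all $m\geq1$, and the long exact sequence
for $M$ gives the assertion.
\end{proof}

The following statement contains \cite{BPS}(12.9), since strict systems are
admissible by definition.

\begin{theorem}\label{T: main}
Let $\Lambda$ be a finite-dimensional algebra over a field $k$, with an
admissible homological system $\cH=(\cP,\leq,\{\Delta_i\}_{i\in\cP})$. Then
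there exist a finite-dimensional algebra $\Gamma$, a strict homological system
$\cH'=(\cP,\leq,\{\Delta'_i\}_{i\in\cP})$ for $\Gamma$, a regular homological
exact Borel subalgebra $B$ of $\Gamma$, and an equivalence
$\Omega:\Gamma\md\lra\Lambda\md$ with $\Omega(\Delta'_i)\cong\Delta_i$, for
every $i\in\cP$. In particular, $\cH$ is strict.
\end{theorem}

\begin{proof}
Take $B$, $U$ and $T$ from (\ref{P: construction}), and put
$\Gamma=\End_\Lambda(U)^{op}$. By (\ref{P: generator}) and Morita's theorem,
$\Omega=U\otimes_\Gamma-$ is an equivalence from $\Gamma\md$ to $\Lambda\md$.
The right action of $B$ on $U$ is a morphism of algebras $\rho:B\lra\Gamma$.
For $I=\Gamma\otimes_B-$, we have
$$\Omega I=U\otimes_\Gamma\Gamma\otimes_B-\;\cong\;T.$$
So the modules $\Delta'_i:=IS_i$ satisfy $\Omega(\Delta'_i)\cong\Delta_i$.

Since $T$ is exact, so is $I$. Hence the finitely generated right $B$-module
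$\Gamma$ is flat, and therefore projective. Moreover, $I$ annihilates no
non-zero module, because it is exact and $IS_i\neq0$ for all $i$.

The equivalence $\Omega$ identifies $I^m_{M,N}$ with $T^m_{M,N}$. By
(\ref{L: low Ext}), we can apply (\ref{L: higher Ext}). Thus $\rho$ makes $B$ a
subalgebra of $\Gamma$, and $I^m_{M,N}$ is surjective for $m=1$ and bijective
for $m\geq2$. With (\ref{L: low Ext})(3), we obtain isomorphisms
$$I^m_{S_i,S_j}:\Ext^m_B(S_i,S_j)\lra\Ext^m_\Gamma(\Delta'_i,\Delta'_j),
\quad\text{for all } m\geq1.$$

Since $\Omega$ is an equivalence, $\cH'$ is a homological system and $\Gamma$
has $|\cP|$ indecomposable projective modules. Applying $I$ to a composition
series of the left module $B$, we get $\Gamma\in\cF(\Delta')$, so $\cH'$ is
admissible. The last isomorphisms and (\ref{C: directed}) show that $\cH'$ is
strict, and hence so is $\cH$. Finally, $B$ is directed by
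(\ref{C: directed}). We have verified all the conditions of (\ref{D: Borel}).
\end{proof}

\begin{remark}
Over fields which are not algebraically closed, \cite{C} and \cite{CK} add a
further condition to the definition of an exact Borel subalgebra. The theorem
refers to (\ref{D: Borel}) as stated, and makes no claim about that condition.
\end{remark}

\begin{example}
Let $D$ be a local algebra of dimension $d$ and
$\Lambda=\left(\begin{smallmatrix}k&0\\D&D\end{smallmatrix}\right)$. Its
columns $P_1$ and $P_2$ are the indecomposable projective modules, and
$\rad P_1\cong P_2$. The modules $\Delta_1=P_1/\rad P_1$ and $\Delta_2=P_2$,
with $1<2$, form an admissible homological system.

The construction starts with $A=k$ and $V=P_2$. For a vector space $N$, we have
$\Ext^1_\Lambda(\Delta_1,V\otimes_kN)\cong\End_\Lambda(P_2)\otimes_kN$. So a
minimal versal extension has $R=k^d$, and it is the push-out of
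$0\lra P_2\lra P_1\lra\Delta_1\lra0$ along a morphism $P_2\lra P_2^d$ whose
components form a basis of $\End_\Lambda(P_2)$. This morphism is a split
monomorphism, so $E\cong P_1\oplus P_2^{d-1}$. Hence $B$ is the path algebra of
the quiver with $d$ arrows from $1$ to $2$, and
$\Gamma=\End_\Lambda(P_1\oplus P_2^d)^{op}$. For $d>1$, the summand
$Y_1\cong P_2^{d-1}$ in the proof of (\ref{P: generator}) is not zero, and
$\Gamma$ is not basic.
\end{example}

\end{document}
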